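\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GKdim}{\operatorname{GKdim}}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\kb}{\overline{k}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title{Noetherian algebras under extension of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

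\begin{document}

\begin{abstract}
We prove that a right noetherian algebra of finite Gelfand-Kirillov dimension remains right noetherian after every purely transcendental extension of the base field. This removes the hypotheses of exactness, finite partitivity and integrality from a theorem of Rogalski. We also extend his criterion for PI algebras to all right noetherian algebras, and his theorem on homologically smooth graded algebras to all graded algebras whose modules have Hilbert series with a common denominator. We then show that a noetherian connected graded algebra which is Auslander regular and Cohen-Macaulay is strongly noetherian. Finally, we prove that every affine right noetherian $k$-algebra is stably right noetherian if and only if $k$ is uncountable and is algebraically closed or real closed. This answers questions of Bell and of Rogalski.
\end{abstract}

\maketitle

\section{Introduction}

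Let $R$ be a right noetherian algebra over a field $k$, and let $k \subseteq K$ be a field extension. The algebra $R_K = R \otimes_k K$ is right noetherian when the extension is finitely generated, but it need not be otherwise. This paper is concerned with the following properties, studied in \cite{Fa}, \cite{Ro} and \cite{ASZ} respectively.

\begin{definition}
The algebra $R$ is \emph{stably right noetherian} if $R_K$ is right noetherian for every field extension $k \subseteq K$, and \emph{$\PT$-stably right noetherian} if this holds for every purely transcendental extension. It is \emph{strongly right noetherian} if $R \otimes_k C$ is right noetherian for every commutative noetherian $k$-algebra $C$.
\end{definition}

The basic obstruction was found by V\'amos: $K \otimes_k K$ is noetherian only if $K$ is a finitely generated extension of $k$ \cite[Theorem 11]{Va}. Resco and Small \cite{RS} used it to give an affine (that is, finitely generated) noetherian algebra which is not stably noetherian. Their construction, which was studied further by Greenfeld \cite{Gr}, needs an imperfect base field. Over algebraically closed fields there are two general positive results.

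\begin{theorem}
\label{thm:known}
A right noetherian algebra $R$ over an algebraically closed field $k$ is stably right noetherian in each of the following cases:
\begin{enumerate}
\item \textup{(de Jong \cite[Theorem 5.1]{ASZ})} $R$ is $\mb{N}$-graded and locally finite;
\item \textup{(Bell \cite[Theorem 1.2]{Be})} $k$ is uncountable and $R$ is countably generated.
\end{enumerate}
\end{theorem}

Over an arbitrary field, the best results we know of are those of Rogalski \cite{Ro}. He gave an induction on Gelfand-Kirillov (GK) dimension, based on critical composition series, and applied it to purely transcendental extensions, to polynomial identity (PI) algebras, and to graded algebras. We strengthen all three applications, and settle the problem on affine algebras which he left open.

Sections~\ref{sec:dim} and \ref{sec:pt} treat purely transcendental extensions. By \cite[Theorem 4.2]{Ro}, a right noetherian algebra $R$ of finite GK dimension is $\PT$-stably right noetherian provided that GK dimension is exact, finitely partitive and integer valued over each of the algebras $R \otimes_k k(x_1, \dots, x_n)$. None of these provisos is needed.

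\begin{theorem}[Theorem~\ref{thm:pt}]
\label{thm:intro-pt}
Every right noetherian algebra of finite GK dimension is $\PT$-stably right noetherian. More generally, a noetherian module of finite GK dimension over any algebra remains noetherian after every purely transcendental extension of the base field.
\end{theorem}

In place of critical composition series, the proof compares submodules of $M \otimes_k k(x)$ with their modules of leading coefficients. The part which leading coefficients fail to detect has GK dimension at most $\GKdim M - 1$, and this drives the induction.

In Section~\ref{sec:res} we attach a division ring $\Delta(U)$ to each module $U$ which is critical for Krull dimension, and show that these division rings control every base field extension.

\begin{theorem}[Theorem~\ref{thm:res}, Corollary~\ref{cor:fbn}]
Let $R$ be a right noetherian $k$-algebra and $k \subseteq K$ a field extension. Then $R_K$ is right noetherian if and only if $\Delta(U)_K$ is right noetherian for every finitely generated critical module $U$. If $R$ is right fully bounded, this holds if and only if $Q(R/P)_K$ is right noetherian for every prime ideal $P$.
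\end{theorem}

\noindent Here $Q(R/P)$ is the Goldie quotient ring. For PI algebras of finite GK dimension, and for suitable classes of extensions in place of a single one, the last statement is \cite[Theorem 5.3]{Ro}.

Sections~\ref{sec:graded} and \ref{sec:strong} concern locally finite $\mb{N}$-graded algebras. Rogalski proved that the right noetherian homologically smooth ones are stably right noetherian \cite[Theorem 6.3]{Ro}. Here homological smoothness means finite global dimension together with separability of $A_0/J(A_0)$. He also raised the possibility that noetherian Artin-Schelter regular algebras, and more generally graded twisted Calabi-Yau algebras, are strongly or even universally noetherian. Noetherian graded algebras are not strongly noetherian in general \cite{Ro2}.

\begin{theorem}[Theorems~\ref{thm:graded} and \ref{thm:strong}]
\label{thm:intro-gr}
Let $A$ be a locally finite right noetherian $\mb{N}$-graded algebra over any field.
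\begin{enumerate}
\item If the Hilbert series of the finitely generated graded $A$-modules are rational with a common denominator, in particular if $A$ has finite global dimension, then $A$ is stably right noetherian.
\item If $A$ is connected, noetherian, Auslander regular and Cohen-Macaulay, then $A$ is strongly noetherian.
\end{enumerate}
\end{theorem}

\noindent Part (2) makes the projectivity theorem for Hilbert schemes of Artin and Zhang \cite{AZ} available for all such algebras.

Finally, Section~\ref{sec:affine} concerns affine algebras. Bell asked whether an affine noetherian algebra over an algebraically closed field must be stably noetherian \cite[Question 1]{Be}, and Rogalski asked the same for fields of characteristic $0$ \cite[Section 1]{Ro}. Both answers are negative, and we determine exactly which fields admit counterexamples.

\begin{theorem}[Theorem~\ref{thm:affine}]
\label{thm:intro-aff}
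Let $k$ be a field.
\begin{enumerate}
\item Every affine right noetherian $k$-algebra is stably right noetherian if and only if $k$ is uncountable and is algebraically closed or real closed.
\item Every affine right noetherian $k$-algebra is $\PT$-stably right noetherian if and only if $k$ is uncountable.
\end{enumerate}
\end{theorem}

Thus finite GK dimension cannot be omitted from Theorem~\ref{thm:intro-pt}, even for affine algebras. Nor can the restriction to purely transcendental extensions, since an algebraic closure of $k(x)$ has GK dimension $1$ and is not stably noetherian over $k$.

Some questions are not settled here. We do not know whether the hypothesis on Hilbert series in Theorem~\ref{thm:intro-gr}(1) can be dropped, or whether a noetherian algebra which is both affine and of finite GK dimension must be stably noetherian. We also do not know whether Theorem~\ref{thm:intro-gr}(2) holds for all noetherian Artin-Schelter regular algebras, and we prove nothing about the universally noetherian property.

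\section{GK dimension, leading coefficients, and base field extension}
\label{sec:dim}

Modules are right modules unless we say otherwise. In this section and the next, $R$ is an arbitrary $k$-algebra. For an $R$-module $M$ we write $M_K = M \otimes_k K$, a module over $R_K$. If $X$ is a set of indeterminates, we write $M[X] = M \otimes_k k[X]$ and $M(X) = M \otimes_k k(X)$.

We use three standard facts freely. If $M_K$ is noetherian then so is $M$, by faithful flatness. If $M$ is noetherian and $k \subseteq K$ is finitely generated then $M_K$ is noetherian, by the Hilbert basis theorem and localization. Lastly, a finitely generated submodule of $M_K$ has the form $N \otimes_L K$, where $L$ is a finitely generated subextension and $N$ is a submodule of $M_L$.

Recall that
\[
\GKdim_k M = \sup_{W,V} \ \limsup_{n \to \infty} \ \log_n \dim_k WV^n,
\]
where $W \subseteq M$ and $1 \in V \subseteq R$ are finite-dimensional subspaces. We set $\GKdim 0 = -\infty$; nonzero modules have nonnegative GK dimension. A subquotient of a finite direct sum of copies of $M$ has GK dimension at most that of $M$, and $\GKdim_K M_K = \GKdim_k M$. See \cite[Chapter 5]{KL} for background.

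\begin{definition}
An $R$-module $M$ is \emph{$\PT$-stable} (over $k$) if $M(X)$ is a noetherian $R(X)$-module for every set $X$ of indeterminates.
\end{definition}

The class of $\PT$-stable modules is closed under submodules, factor modules and extensions. For any set $Y$, the module $M$ is $\PT$-stable over $k$ if and only if $M(Y)$ is $\PT$-stable over $k(Y)$. The proof of the next lemma uses a device from \cite[Proposition 2.4]{Ro}.

\begin{lemma}
\label{lem:torsion}
Let $U$ be a noetherian $R$-module and let $U'$ be its largest $\PT$-stable submodule. For any set $Y$, every $\PT$-stable $R(Y)$-submodule of $U(Y)$ lies in $U'(Y)$.
\end{lemma}

\begin{proof}
Passing to $U/U'$, we may assume that $U' = 0$. Suppose that $0 \neq P \subseteq U(Y)$ is $\PT$-stable, and choose $0 \neq z \in P \cap U[Y]$ with as few terms as possible. An element of $R$ which kills one nonzero coefficient of $z$ must kill $z$. So these coefficients all have the same annihilator $J$.

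The annihilator of $z$ in $R[Y]$ is $J[Y]$. Indeed, given $w \notin J[Y]$, we may delete the terms of $w$ with coefficients in $J$ without changing $zw$. The leading terms of $z$ and $w$ for a monomial order then have nonzero product, so $zw \neq 0$. It follows that $(R/J)(Y) \cong zR(Y) \subseteq P$, and so $R/J$ is $\PT$-stable. But $R/J$ is isomorphic to a nonzero submodule of $U$, a contradiction.
\end{proof}

Now let $x$ be a single indeterminate. For an $R(x)$-submodule $N \subseteq M(x)$, put $N^{\circ} = N \cap M[x]$. Let $\lambda(N) \subseteq M$ consist of $0$ and the leading coefficients of the elements of $N^{\circ}$. This is an $R$-submodule of $M$, and it is nonzero if $N$ is.

\begin{lemma}
\label{lem:base}
For any field extension $k \subseteq K$ we have $\lambda(N \otimes_{k(x)} K(x)) = \lambda(N)_K$.
\end{lemma}

\begin{proof}
The module $M[x]/N^{\circ}$ is torsionfree, hence flat, over $k[x]$. So $M_K[x]/(N^{\circ})_K$ is flat, hence torsionfree, over $K[x]$. This shows that $(N \otimes_{k(x)} K(x))^{\circ} = (N^{\circ})_K$. Intersecting with the polynomials of degree at most $j$, and taking the coefficient of $x^j$, both commute with $- \otimes_k K$.
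\end{proof}

The next result is the only place where growth enters the proof of Theorem~\ref{thm:intro-pt}.

\begin{proposition}
\label{prop:drop}
Let $M$ be a noetherian $R$-module, and let $N \subseteq N'$ be submodules of $M(x)$ with $\lambda(N) = \lambda(N')$. Then
\[
\GKdim_{k(x)} N'/N \leq \GKdim_k M - 1.
\]
\end{proposition}

\begin{proof}
Choose finitely many elements of $N^{\circ}$ whose leading coefficients generate $\lambda(N)$, and let $j$ bound their degrees. Since $\lambda(N') = \lambda(N)$, we can cancel leading terms to reduce any element of $(N')^{\circ}$, modulo $N^{\circ}$, to one of degree less than $j$. So as an $R$-module, $T = (N')^{\circ}/N^{\circ}$ is a subquotient of $M^{\oplus j}$. In particular $T$ is finitely generated over $R$, and $\GKdim_k T_R \leq \GKdim_k M$. Also $T$ is an $R[x]$-submodule of $N'/N$ which spans it over $k(x)$.

Let $W \subseteq T$ be a finite-dimensional $k$-subspace which generates $T_R$. Let $1 \in V \subseteq R$ be a finite-dimensional subspace large enough that $Wx \subseteq WV$. As $x$ is central, $WV^n x^i \subseteq WV^{2n}$ for $0 \leq i \leq n$. Take a $k(x)$-basis of $WV^n k(x)$ inside $WV^n$, and multiply it by $1, x, \dots, x^n$. The resulting elements are linearly independent over $k$, so
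\[
(n+1) \dim_{k(x)} \big( WV^n k(x) \big) \leq \dim_k WV^{2n}.
\]
Any finite-dimensional $k(x)$-subspaces of $N'/N$ and $R(x)$ lie in the spans of some such $W$ and $V$. The result follows.
\end{proof}

\section{Purely transcendental extensions}
\label{sec:pt}

For an integer $d \geq -1$, let $H(d)$ be the following statement: over every field and every algebra, each noetherian module of GK dimension at most $d$ is $\PT$-stable. The induction step rests on showing that stability can be read off from leading coefficients.

\begin{proposition}
\label{prop:special}
Assume $H(d-1)$. Let $M$ be a noetherian $R$-module with $\GKdim_k M \leq d$, and let $N$ be a submodule of $M(x)$. If $M/\lambda(N)$ is $\PT$-stable over $k$, then $M(x)/N$ is $\PT$-stable over $k(x)$.
\end{proposition}

\begin{proof}
Let $K = k(Y)$, where $x \notin Y$. It is enough to show that every submodule $P$ of $M_K(x)$ containing $N$ is finitely generated. Now $\lambda(P)$ contains the finitely generated module $\lambda(N)_K$, and $M_K/\lambda(N)_K$ is noetherian. So $\lambda(P)$ is finitely generated, and there is a finitely generated submodule $P_0 \subseteq P$ with $\lambda(P_0) = \lambda(P)$.

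Consider a finitely generated module $P_1$ with $P_0 \subseteq P_1 \subseteq P$. There are a field $L = k(Y_0)$, with $Y_0 \subseteq Y$ finite, and submodules $Q_0 \subseteq Q_1 \subseteq M_L(x)$ such that $P_i = Q_i \otimes_{L(x)} K(x)$. Since $\lambda(P_0) = \lambda(P_1)$, Lemma~\ref{lem:base} gives $\lambda(Q_0) = \lambda(Q_1)$. By Proposition~\ref{prop:drop} applied to $M_L$, the noetherian module $Q_1/Q_0$ has GK dimension at most $d-1$ over $L(x)$. So it is $\PT$-stable, and hence so is $P_1/P_0$. Thus $P/P_0$ is a sum of $\PT$-stable submodules.

Fix one such $L$ and $Q_0$. The module $U = M_L(x)/Q_0$ is noetherian, and $M_K(x)/P_0 = U \otimes_{L(x)} K(x)$. By Lemma~\ref{lem:torsion}, $P/P_0$ lies in $U' \otimes_{L(x)} K(x)$, where $U' \subseteq U$ is $\PT$-stable. The latter module is noetherian, so $P$ is finitely generated.
\end{proof}

\begin{theorem}
\label{thm:pt}
Let $R$ be a $k$-algebra and $M$ a noetherian $R$-module with $\GKdim_k M < \infty$. Then $M_K$ is a noetherian $R_K$-module for every purely transcendental extension $k \subseteq K$. In particular, a right noetherian algebra of finite GK dimension is $\PT$-stably right noetherian.
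\end{theorem}

\begin{proof}
The statement $H(-1)$ concerns only the zero module. Assume $H(d-1)$, and let $M$ be noetherian with $\GKdim_k M \leq d$. By noetherian induction, we may assume that every proper factor module of $M$ is $\PT$-stable. Since $N \neq 0$ implies $\lambda(N) \neq 0$, Proposition~\ref{prop:special} shows that $M(x)$ has the same property over $k(x)$. As $M(x)$ is again noetherian of GK dimension at most $d$, we can repeat this. So for every finite set $X_0$, all proper factor modules of $M(X_0)$ are $\PT$-stable.

Now let $X$ be any set, and let $P$ be a nonzero submodule of $M(X)$. Choose $0 \neq z \in P$ and a finite set $X_0 \subseteq X$ with $z \in M(X_0)$. Then
\[
M(X)/zR(X) \cong \big( M(X_0)/zR(X_0) \big) \otimes_{k(X_0)} k(X)
\]
is noetherian, so $P$ is finitely generated. This proves $H(d)$.
\end{proof}

\section{Residue division rings}
\label{sec:res}

In this section $R$ is right noetherian, with no restriction on its growth, and \emph{critical} refers to Krull dimension \cite[Chapter 15]{GW}. For an ordinal $\alpha$, call an $R$-module \emph{$\alpha$-torsion} if all of its finitely generated submodules have Krull dimension less than $\alpha$. These modules form a localizing subcategory, and we write $\pi$ for the functor to the quotient category \cite[Chapter III]{Ga}. The functor $\pi$ is exact and preserves direct sums. The subobjects of $\pi M$ correspond bijectively to the \emph{saturated} submodules of $M$, meaning those $P$ for which $M/P$ has no nonzero $\alpha$-torsion submodule.

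\begin{definition}
Let $U$ be a finitely generated $\alpha$-critical module, so that $\pi U$ is simple. The \emph{residue division ring} of $U$ is
\[
\Delta(U) = \End(\pi U) = \varinjlim_{0 \neq U' \subseteq U} \Hom_R(U', U).
\]
It is unchanged when $U$ is replaced by a nonzero submodule.
\end{definition}

\begin{theorem}
\label{thm:res}
Let $R$ be a right noetherian $k$-algebra and $k \subseteq K$ a field extension. Then $R_K$ is right noetherian if and only if $\Delta(U)_K$ is right noetherian for all finitely generated critical $R$-modules $U$.
\end{theorem}

\begin{proof}
Let $U$ be finitely generated and $\alpha$-critical, and put $\Delta = \Delta(U)$. As an $R$-module, $U_K$ is a direct sum of copies of $U$, so $\pi(U_K)$ is a direct sum of copies of the simple object $\pi U$. Its subobjects therefore correspond to the right $\Delta$-subspaces of $\Hom(\pi U, \pi(U_K)) = \Delta \otimes_k K$. They also correspond to the saturated $R$-submodules of $U_K$. Both correspondences preserve inclusions and commute with the action of $K^{\times}$. So the poset of saturated $R_K$-submodules of $U_K$ is isomorphic to the poset of right ideals of $\Delta_K$. In particular, if $R_K$ is right noetherian then so is $\Delta_K$.

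For the converse, we show by induction on $\alpha$ that $M_K$ is noetherian for every finitely generated module $M$ of Krull dimension $\alpha$. Taking a critical composition series, we may assume that $M = U$ is $\alpha$-critical. Let $P$ be an $R_K$-submodule of $U_K$. Since the saturated $R_K$-submodules satisfy the ascending chain condition, some finitely generated $R_K$-submodule $P_0 \subseteq P$ has the same saturation as $P$. Thus $P/P_0$ is $\alpha$-torsion over $R$.

Write $U_K/P_0 = X \otimes_L K$, where $k \subseteq L$ is finitely generated and $X$ is a noetherian $R_L$-module. The largest $\alpha$-torsion $R$-submodule $X'$ of $X$ is an $R_L$-submodule. So $X' = X''L$ for a finitely generated $R$-module $X''$, which has Krull dimension less than $\alpha$. As an $R$-module, $X \otimes_L K$ is a direct sum of copies of $X$, so its largest $\alpha$-torsion submodule is $X' \otimes_L K$. This is a factor module of $X'' \otimes_k K$, which is noetherian by induction. Hence $P/P_0$ is finitely generated, and so is $P$.
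\end{proof}

\begin{corollary}
\label{cor:fbn}
Let $R$ be a right fully bounded right noetherian $k$-algebra, for example a right noetherian PI algebra. Then $R_K$ is right noetherian if and only if $Q(R/P)_K$ is right noetherian for all prime ideals $P$ of $R$.
\end{corollary}

\begin{proof}
The condition is necessary, since $Q(R/P)_K$ is a localization of a factor ring of $R_K$. Conversely, a finitely generated critical module $U$ has a nonzero submodule whose annihilator is a prime ideal $P$. A finitely generated faithful module over the right bounded prime ring $R/P$ is not torsion, so it contains a copy of a uniform right ideal $I$ of $R/P$ (see \cite[Chapters 7 and 9]{GW}). With $Q = Q(R/P)$ we get $\Delta(U) = \Delta(I) = \End_Q(IQ)$. So $Q$ is a matrix ring over $\Delta(U)$, and Theorem~\ref{thm:res} applies.
\end{proof}

\section{Graded algebras}
\label{sec:graded}

Let $A$ be a right noetherian $\mb{N}$-graded $k$-algebra which is \emph{locally finite}, meaning that each $A_n$ is finite-dimensional. A finitely generated graded module $M$ has a Hilbert series $h_M(t) = \sum_n (\dim_k M_n) t^n$. We write $\kb$ for an algebraic closure of $k$.

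\begin{definition}
The algebra $A$ has \emph{bounded denominators} if there is $0 \neq q \in \mb{Z}[t]$ such that $q h_M \in \mb{Z}[t, t^{-1}]$ for all finitely generated graded $A$-modules $M$.
\end{definition}

\noindent This holds, for instance, if all such modules have eventually polynomial Hilbert functions. Another source of examples is the following standard calculation.

\begin{lemma}
\label{lem:gldim}
If $A$ has finite global dimension, then $A$ has bounded denominators.
\end{lemma}

\begin{proof}
Let $P_1, \dots, P_m$ be the indecomposable graded projective modules generated in degree $0$, with simple tops $S_1, \dots, S_m$. Let $H(t)$ be the matrix whose $(i,j)$ entry is the generating series for the multiplicities of $S_j$ in the $A_0$-modules $(P_i)_n$. Every finitely generated graded module has a finite resolution by finite direct sums of shifts of the $P_i$. Resolving the $S_i$ gives a matrix $Q(t)$ over $\mb{Z}[t]$ with $Q(t)H(t) = I$. So $q = \det Q$ is nonzero and $qH$ has polynomial entries. Then $q$ is a denominator for each $h_{P_i}$, and hence for every $h_M$.
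\end{proof}

Assume that $A$ has bounded denominators. Write $q = (1-t)^a q_1$ with $q_1(1) \neq 0$, and put $\epsilon = 1/|q_1(1)|$. A locally finite right noetherian graded algebra has subexponential growth \cite{SZ}, so $h_M(t)$ converges for $0 < t < 1$. For $M \neq 0$ let $d(M) \geq 0$ be the order of the pole of $h_M$ at $t = 1$, and put $d(0) = -\infty$. When $d(M) \leq d$, define
\begin{equation}
\label{eq:mult}
e_d(M) = \lim_{t \to 1^-} (1-t)^d h_M(t) \in \{0, \epsilon, 2\epsilon, \dots\}.
\end{equation}
This multiplicity is additive on short exact sequences, and it vanishes exactly when $d(M) < d$. As in \cite[Section 6]{Ro}, we exploit the discreteness of its values. By de Jong's theorem we need to do so only for algebraic extensions.

\begin{theorem}
\label{thm:graded}
A locally finite right noetherian $\mb{N}$-graded $k$-algebra $A$ with bounded denominators is stably right noetherian. In particular this holds if $A$ has finite global dimension.
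\end{theorem}

\begin{proof}
Let $L \subseteq \kb$ be a finite extension of $k$. A finitely generated graded $A_L$-module $M$ is finitely generated over $A$, and its Hilbert series over $k$ is $[L:k]$ times its Hilbert series $h$ over $L$. So $qh$ is a Laurent polynomial, and its coefficients are integers because those of $q$ and $h$ are. Thus \eqref{eq:mult} holds over $L$, with the same $\epsilon$. It then also holds over $\kb$ for the finitely generated graded submodules of $M \otimes_L \kb$, since these are defined over finite extensions.

We prove by induction on $d$ that for all such $L$ and $M$ with $d(M) \leq d$, every graded submodule $P$ of $M \otimes_L \kb$ is finitely generated. The case $d = -1$ is trivial. For $d \geq 0$, choose a finitely generated graded submodule $P_0 \subseteq P$ with $e_d(P_0)$ maximal. This is possible by \eqref{eq:mult}, since $e_d(P_0) \leq e_d(M)$. After enlarging $L$ we have $(M \otimes_L \kb)/P_0 = X \otimes_L \kb$ for a finitely generated graded $A_L$-module $X$. Let $X'$ be the largest graded submodule of $X$ with $d(X') < d$.

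A homogeneous element $z \in P/P_0$ lies in $X \otimes_L L'$ for some finite extension $L \subseteq L'$, and $d(zA_{L'}) < d$ by the choice of $P_0$. As an $A_L$-module, $X \otimes_L L'$ is a finite direct sum of copies of $X$, and each projection of $zA_{L'}$ lies in $X'$. Hence $P/P_0 \subseteq X' \otimes_L \kb$. By induction $P/P_0$ is finitely generated, and so is $P$.

In particular, every graded right ideal of $A_{\kb}$ is finitely generated. For an $\mb{N}$-graded ring this implies the right noetherian property, by taking leading forms. By Theorem~\ref{thm:known}(1), $A_{\kb}$ is stably right noetherian over $\kb$. Every extension of $k$ embeds in an extension of $\kb$, so $A$ is stably right noetherian over $k$.
\end{proof}

\section{Strongly noetherian algebras}
\label{sec:strong}

The \emph{grade} of a finitely generated module $M$ over a noetherian algebra $A$ is $j(M) = \inf \{ i \mid \Ext^i_A(M,A) \neq 0 \}$. The algebra is \emph{Auslander regular} if it has finite global dimension and, for all finitely generated left or right modules $M$ and all $i$, every submodule of $\Ext^i_A(M,A)$ has grade at least $i$. It is \emph{Cohen-Macaulay} if $j(M) + \GKdim M = \GKdim A < \infty$ for all such $M \neq 0$.

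Throughout this section, $A$ is a noetherian connected graded algebra with both properties, and $g = \GKdim A$. A finitely generated module is \emph{$d$-homogeneous} if all of its nonzero submodules have GK dimension $d$; we allow the zero module. We recall some standard facts about finitely generated modules. The first two are in \cite[Sections 2 and 4]{Le}, stated there in terms of grade. For the third see \cite[Section 2]{ATV} and \cite{SZ}.
\begin{enumerate}
\item[(A1)] GK dimension is exact and integer valued, and $\GKdim \Ext^i_A(M,A) \leq g - i$.
\item[(A2)] If $\GKdim M \leq d$, then $M^{\vee} = \Ext^{g-d}_A(M,A)$ is $d$-homogeneous. If $M$ is $d$-homogeneous, there is a natural embedding $M \to M^{\vee\vee}$ whose cokernel has GK dimension at most $d-2$.
\item[(A3)] If $M$ is graded, then $\GKdim M = d(M)$.
\end{enumerate}

\begin{lemma}
\label{lem:acm}
The algebras $A[x]$, with $\deg x = 1$, and $A_{\kb}$ are again noetherian, Auslander regular and Cohen-Macaulay.
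\end{lemma}

\begin{proof}
For $A[x]$ this is a case of the lemma on Ore extensions in \cite{LS}. The algebra $A_{\kb}$ is noetherian by Theorem~\ref{thm:graded} and its left-sided version. Its global dimension is the projective dimension of the trivial module, and so is finite. If $k \subseteq L$ is finite, then $A_L \cong \Hom_A(A_L, A)$, whence $\Ext^i_{A_L}(M, A_L) \cong \Ext^i_A(M,A)$ for every $A_L$-module $M$. So grade and GK dimension may be computed over $A$, and $A_L$ inherits the Auslander and Cohen-Macaulay conditions. Finally, a finitely generated $A_{\kb}$-module and a submodule of one of its Ext modules are defined over some such $L$, and Ext commutes with base field extension.
\end{proof}

Our aim is to prove generic flatness, and the main step is a bound on the dimensions of general fibres. Until the end of the proof of Proposition~\ref{prop:fibre}, assume that $k$ is algebraically closed. Fix $c \geq 1$, let $S = k[x_0, \dots, x_c]$, and give $B = A \otimes_k S$ the total grading. By Lemmas~\ref{lem:gldim} and \ref{lem:acm}, the facts (A1)--(A3) and \eqref{eq:mult} apply to $B$, with $g + c + 1$ in place of $g$. For $p = (a_1, \dots, a_c) \in k^c$ and a finitely generated $B$-module $M$, put
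\[
\mf{m}_p = (x_0 - 1, x_1 - a_1, \dots, x_c - a_c) \subseteq S, \qquad \phi_p(M) = \GKdim M/M\mf{m}_p.
\]

\begin{lemma}
\label{lem:phi}
Let $M$ be a finitely generated $B$-module.
\begin{enumerate}
\item If $N \subseteq M$, then $\phi_p(M) = \max(\phi_p(N), \phi_p(M/N))$.
\item If $M$ is graded, then $\phi_p(M) \leq \GKdim M - 1$.
\item Let $M$ be graded and $d$-homogeneous, and let $f \in S$ be a form of degree $s \geq 1$ which is a nonzerodivisor on $M$. Then there is a $(d-1)$-homogeneous graded module $M^f$ such that $e_{d-1}(M^f) = s\, e_d(M)$, and $\phi_p(M^f) \geq \phi_p(M)$ whenever $f \in \mf{m}_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (A1) and right exactness of the tensor product, we only need to show that $\phi_p(N) \leq \phi_p(M)$. Since $S$ is central, the Artin-Rees lemma gives $N \cap M\mf{m}_p^a \subseteq N\mf{m}_p$ for some $a$. So $N/N\mf{m}_p$ is a subquotient of $M/M\mf{m}_p^a$. The latter has a finite filtration whose factors are images of $M/M\mf{m}_p$.

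(2) The element $x_0 - 1$ is a nonzerodivisor on any graded module, so this follows from \cite[Proposition 5.1(e)]{KL}.

(3) Put $m = \GKdim B - d$. Since $\GKdim M/Mf \leq d-1$, we have $\Ext^m_B(M/Mf, B) = 0$, and so there is an exact sequence
\[
0 \to M^{\vee} \xrightarrow{\ f\ } M^{\vee} \to \Ext_B^{m+1}(M/Mf, B).
\]
The last term is $(d-1)$-homogeneous by (A2). Thus $f$ is a nonzerodivisor on $M^{\vee}$, with $(d-1)$-homogeneous cokernel. Repeating the argument, the same holds for $M^{\vee\vee}$. Put $M^f = M^{\vee\vee}/M^{\vee\vee}f$. Its Hilbert series is $(1-t^s)h_{M^{\vee\vee}}$, and $e_d(M^{\vee\vee}) = e_d(M)$ by (A2), which gives the multiplicity. If $f \in \mf{m}_p$, then $\phi_p(M^f) = \phi_p(M^{\vee\vee}) \geq \phi_p(M)$ by (1).
\end{proof}

The next proof is a B\'ezout count, modelled on the intersection algorithm of St\"uckrad and Vogel \cite{SV}. Forms of degree $s$ can be made to vanish at a number of points of order $s^c$, while cutting by $c-1$ of them produces only $O(s^{c-1})$ components.

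\begin{proposition}
\label{prop:fibre}
Let $M$ be a finitely generated graded $B$-module with $\GKdim M \leq d$. Then the set $Z = \{ p \in k^c \mid \phi_p(M) > d - c - 1 \}$ is not Zariski dense.
\end{proposition}

\begin{proof}
The largest submodule of $M$ of GK dimension at most $i$ is stable under the action of $k^{\times}$ given by the grading, so it is graded. Filtering $M$ by these submodules and using Lemma~\ref{lem:phi}(1), we reduce to the case where $M$ is $d$-homogeneous.

Suppose that $Z$ is dense. Fix $s \geq 1$ and put $r = \binom{s-1+c}{c}$. By density, there are $p_1, \dots, p_r \in Z$ such that evaluation at these points maps the polynomials of degree less than $s$ bijectively onto $k^r$. Let $I_l \subseteq S$ be the homogeneous prime ideal of $(1:p_l) \in \mb{P}^c$, and let $V$ be the space of forms of degree $s$ which lie in every $I_l$.

The forms in $V$ have no other common zero in $\mb{P}^c$. Indeed, each $x_i^s$ agrees at the $p_l$ with a polynomial of smaller degree, which excludes zeros with $x_0 = 0$. Let $p \in k^c$ be distinct from all the $p_l$. The Lagrange interpolation polynomials for the $p_l$ sum to $1$, so one of them, say the $l$th, is nonzero at $p$. Multiply it by a linear polynomial which vanishes at $p_l$ and not at $p$. The homogenization of the product to degree $s$ is an element of $V$ which is nonzero at $(1:p)$. Thus $VS$ has radical $I_1 \cap \dots \cap I_r$.

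We construct $(d-i)$-homogeneous graded modules $M_i$ for $0 \leq i \leq c$, starting from $M_0 = M$, such that $e_{d-i}(M_i) \leq s^i e_d(M)$. Given $M_i$ with $i < c$, let $T_l \subseteq M_i$ consist of the elements killed by a power of $I_1 \cdots I_l$. This gives graded submodules $0 = T_0 \subseteq T_1 \subseteq \dots \subseteq T_r$. Multiplication by generators of a large power of $I_1 \cdots I_l$ embeds $M_i/T_l$ in a finite direct sum of copies of $M_i$. So all of the modules $M_i/T_l$ and $T_l/T_{l-1}$ are $(d-i)$-homogeneous. Say that $p_l$ is \emph{lost at step $i$} if $T_l \neq T_{l-1}$. By \eqref{eq:mult}, at most $s^i e_d(M)/\epsilon$ points are lost at step $i$.

No nonzero element of $M_i/T_r$ is killed by $V$. As an $S$-module, $M_i/T_r$ has finitely many associated primes: being noetherian over $B$, it has a finite filtration in which each factor is a torsionfree $S/\mf{p}$-module for some prime $\mf{p}$. None of the associated primes contains $V$, and $k$ is infinite. So some $f \in V$ is a nonzerodivisor on $M_i/T_r$. Put $M_{i+1} = (M_i/T_r)^f$, which has the required properties by Lemma~\ref{lem:phi}(3).

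Suppose that $p = p_l$ is not lost at step $i$. For $l' \neq l$, the factor $T_{l'}/T_{l'-1}$ is killed by a power of $I_{l'}$, and $I_{l'} + \mf{m}_p = S$. So $\phi_p(T_r) = -\infty$. As $f \in \mf{m}_p$, Lemma~\ref{lem:phi} gives
\[
\phi_p(M_i) = \phi_p(M_i/T_r) \leq \phi_p(M_{i+1}).
\]
If $p$ were lost at none of the steps $0, \dots, c-1$, we would get $\phi_p(M) \leq \phi_p(M_c) \leq d - c - 1$ by Lemma~\ref{lem:phi}(2), contrary to $p \in Z$. So every $p_l$ is lost at some step, and
\[
\binom{s-1+c}{c} \leq (1 + s + \dots + s^{c-1}) \, e_d(M)/\epsilon.
\]
This is false for large $s$.
\end{proof}

We now allow $k$ to be arbitrary again. If $C$ is a commutative $k$-algebra, we grade $A_C = A \otimes_k C$ by placing $C$ in degree $0$. The passage from fibre dimensions to flatness below is an analogue of the acyclicity lemma of Peskine and Szpiro.

\begin{proposition}
\label{prop:flat}
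Let $C$ be a commutative affine domain over $k$, and let $N$ be a finitely generated graded $A_C$-module. Then $N[f^{-1}]$ is flat over $C[f^{-1}]$ for some $0 \neq f \in C$.
\end{proposition}

\begin{proof}
Suppose first that $k$ is algebraically closed and $C = k[x_1, \dots, x_c] = S/(x_0 - 1)$. We may assume that $c \geq 1$. Homogenizing a presentation of $N$ with $x_0$ gives a finitely generated graded $B$-module $M$ with $M/M(x_0-1) \cong N$. Let $F$ be a finite resolution of $M$ by finitely generated graded free $B$-modules, placed in nonpositive cohomological degrees. Put $k_p = S/\mf{m}_p$ and $F_p = F \otimes_S k_p$. Since $x_0 - 1$ is a nonzerodivisor on $M$ and $B$ is free over $S$,
\[
\Tor_i^C(N, k_p) = \Tor_i^S(M, k_p) = H^{-i}(F_p).
\]

The graded left modules $E^j = \Ext^j_B(M,B)$ have GK dimension at most $g + c + 1 - j$, and only finitely many are nonzero. By the left-sided version of Proposition~\ref{prop:fibre}, there is $0 \neq f \in C$ such that $\phi_p(E^j) \leq g - j$ for all $j$ whenever $f(p) \neq 0$. Fix such a point $p$, and put
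\[
G = \Hom_A(F_p, A) = \Hom_B(F,B) \otimes_S k_p.
\]
By the K\"unneth spectral sequence, $H^j(G)$ has a finite filtration whose factors are subquotients of the modules $\Tor_i^S(E^{j+i}, k_p)$ with $i \geq 0$. Such a Tor module is killed by $\mf{m}_p$, and the Koszul complex exhibits it as a subquotient of a finite direct sum of copies of $E^{j+i}$. By Lemma~\ref{lem:phi}(1), its GK dimension is at most $g - j - i$. So $\GKdim H^j(G) \leq g - j$. Since $A$ is Cohen-Macaulay, $\Ext_A^a(H^j(G), A) = 0$ for $a < j$. The spectral sequence
\[
\Ext^a_A(H^j(G), A) \Longrightarrow H^{a-j}(\Hom_A(G,A)) = H^{a-j}(F_p)
\]
now shows that $F_p$ has no cohomology in negative degrees. Thus $\Tor_1^C(N, k_p) = 0$, and each of the finitely generated $C$-modules $N_n$ is free at $p$. So $N[f^{-1}]$ is flat over $C[f^{-1}]$.

If $C$ is a polynomial ring over an arbitrary field $k$, we apply this case to $A_{\kb}$, using Lemma~\ref{lem:acm}. The resulting element of $C \otimes_k \kb$ has a nonzero multiple $f \in C$, and flatness descends along $k \subseteq \kb$.

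In general, $C$ is finite over a polynomial subalgebra $C_1$, and $N$ is finitely generated over $A_{C_1}$. Choose $0 \neq f \in C_1$ such that $N[f^{-1}]$ is flat over $C_1[f^{-1}]$ and $C[f^{-1}]$ is regular. Each $N_n[f^{-1}]$ is then locally zero or maximal Cohen-Macaulay over $C[f^{-1}]$. So it is projective, by the Auslander-Buchsbaum formula.
\end{proof}

Artin, Small and Zhang deduce generic flatness from the strong noetherian property \cite{ASZ}. We need the reverse implication.

\begin{theorem}
\label{thm:strong}
Let $A$ be a noetherian connected graded $k$-algebra which is Auslander regular and Cohen-Macaulay. Then $A \otimes_k C$ is noetherian for every commutative noetherian $k$-algebra $C$.
\end{theorem}

\begin{proof}
By symmetry we only consider right ideals. By noetherian induction, we may assume that $A_{C/J}$ is right noetherian for all nonzero ideals $J$ of $C$. If $ab = 0$ for nonzero $a, b \in C$, then $aA_C$ is a cyclic module over $A_{C/bC}$ and $A_C/aA_C = A_{C/aC}$, so we are done. Thus we may assume that $C$ is a domain, with fraction field $K$.

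It suffices to show that each graded right ideal $I$ of $A_C$ is finitely generated. By Theorem~\ref{thm:graded}, $A_K$ is right noetherian. So there is a finitely generated graded right ideal $I_0 \subseteq I$ such that $I/I_0$ is $C$-torsion. The module $N = A_C/I_0$ is obtained by base change from an affine subalgebra of $C$. By Proposition~\ref{prop:flat}, $N[f^{-1}]$ is flat over $C[f^{-1}]$ for some $0 \neq f \in C$. Hence $I/I_0$ lies in $T = \bigcup_a T_a$, where $T_a = \{ n \in N \mid nf^a = 0 \}$.

Since $N/Nf$ is noetherian, $T \subseteq T_a + Nf$ for some $a$. As $T \cap Nf = Tf$, this gives $T = T_a + Tf$. Each graded piece of $T$ is a finitely generated $C$-module, and so is killed by a power of $f$. Therefore $T = T_a$. Now $T \cap Nf^a = Tf^a = 0$, so $T$ embeds in the noetherian module $N/Nf^a$. Thus $I/I_0$ is finitely generated, and so is $I$.
\end{proof}

\section{Affine algebras}
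\label{sec:affine}

In this last section we construct affine noetherian domains whose centres contain infinitely generated field extensions. Producing a large centre from commutators is an idea which goes back to P.~Hall's examples of finitely generated solvable groups, and Irving \cite{Ir} obtained affine Ore domains with large centres as skew Laurent extensions. The new point is to achieve the noetherian property. For this we use quantum tori in infinitely many variables. McConnell and Pettit \cite{MP} showed that generic quantum tori in finitely many variables have Krull dimension $1$, and the proof of Proposition~\ref{prop:torus} is modelled on their work.

Let $F$ be a commutative domain, and let $q_{ij} \in F^{\times}$ be given for all integers $i < j$. The \emph{quantum torus} $T$ is the $F$-algebra generated by units $x_i$, $i \in \mb{Z}$, with relations
\[
x_j x_i = q_{ij} x_i x_j \qquad (i < j).
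\]
It is a domain, and the ordered Laurent monomials form an $F$-basis. For $J \subseteq \mb{Z}$, let $T_J$ be the $F$-subalgebra generated by the $x_j^{\pm 1}$ with $j \in J$. If $J$ is finite, then $T_J$ is an iterated skew Laurent extension of $F$.

\begin{definition}
Let $H_{ij} \subseteq F^{\times}$ be the subgroup generated by the $q_{ab}$ with $(a,b) \neq (i,j)$. The parameters are \emph{eventually independent} if there is $N \geq 0$ such that $q_{ij}$ has infinite order in $F^{\times}/H_{ij}$ whenever $j - i > N$.
\end{definition}

\begin{proposition}
\label{prop:torus}
If $F$ is a field and the parameters are eventually independent, then $T$ is noetherian.
\end{proposition}

\begin{proof}
The opposite ring of $T$ has parameters $q_{ij}^{-1}$, so we only consider right ideals. Each $T_J$ is a directed union of noetherian domains, so it is an Ore domain, with quotient division ring $D_J$. The set $S_J = T_J \setminus \{0\}$ is stable under conjugation by every $x_i$. So it is an Ore set in $T$, and $TS_J^{-1}$ is the skew Laurent extension of $D_J$ by the $x_i$ with $i \notin J$. This ring is noetherian if $\mb{Z} \setminus J$ is finite.

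Call a set $W = \{a, a+1, \dots, a+N\}$ a \emph{window}. We claim that a $T$-module $X$ which is $S_{\mb{Z} \setminus W}$-torsion for every window $W$ is zero. Suppose that $0 \neq \xi \in X$. By Zorn's lemma, choose $J$ maximal such that no element of $S_J$ kills $\xi$. Then $\mb{Z} \setminus J$ lies in no window, so there are $i, j \notin J$ with $j - i > N$.

The image of $\xi$ in $XS_J^{-1}$ is nonzero. By the maximality of $J$, the subspaces $V_i = \xi D_J[x_i^{\pm 1}]$ and $V_j = \xi D_J[x_j^{\pm 1}]$ of $XS_J^{-1}$ are finite-dimensional over $D_J$. Finitely many elements $\xi x_i^a$ span $V_i$, and $V = \xi D_J[x_i^{\pm 1}, x_j^{\pm 1}]$ is the sum of the corresponding spaces $V_j x_i^a$. So $V$ has finite dimension $r \geq 1$. Write a basis as a row vector $v$, and define $X_i, X_j \in \operatorname{GL}_r(D_J)$ by $vx_i = vX_i$ and $vx_j = vX_j$. The relation $x_jx_i = q_{ij}x_ix_j$ gives
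\begin{equation}
\label{eq:det}
X_i \cdot (x_i^{-1} X_j x_i) = q_{ij} \, X_j \cdot (x_j^{-1} X_i x_j).
\end{equation}

Fix a total group order on the exponents of the monomials of $T_J$. Taking leading coefficients gives a multiplicative map $S_J \to F^{\times}/H_{ij}$, which extends to a homomorphism $\nu \colon D_J^{\times} \to F^{\times}/H_{ij}$. Conjugation by $x_i$ or $x_j$ multiplies each monomial of $T_J$ by an element of $H_{ij}$, so it preserves $\nu$. Composing $\nu$ with the Dieudonn\'e determinant gives a homomorphism $\operatorname{GL}_r(D_J) \to F^{\times}/H_{ij}$. This is also preserved by the two conjugations, as one checks on elementary and diagonal matrices. Applying it to \eqref{eq:det} gives $q_{ij}^r \in H_{ij}$. This contradiction proves the claim.

Now let $I_1 \subseteq I_2 \subseteq \cdots$ be right ideals of $T$, with $0 \neq f \in I_1$. The element $f$ involves finitely many variables, so $f \in S_{\mb{Z} \setminus W}$ for all but finitely many windows $W$. For those $W$, the chain becomes constant after localization at $S_{\mb{Z} \setminus W}$. For each of the finitely many other windows, the localized chain stabilizes because the localized ring is noetherian. So for all large $n$, the module $I_{n+1}/I_n$ is $S_{\mb{Z} \setminus W}$-torsion for every window $W$. By the claim it is zero.
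\end{proof}

\begin{corollary}
\label{cor:pid}
Let $F$ be a principal ideal domain. Suppose that for every prime ideal $\mf{p}$ of $F$, including $0$, the images of the $q_{ij}$ in the fraction field of $F/\mf{p}$ are eventually independent. Then $T$ is noetherian.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:torus}, the rings $T \otimes_F \operatorname{Frac}(F)$ and $T/\mf{p}T$, for $\mf{p} \neq 0$, are noetherian. Factoring into primes shows that $T/fT$ is noetherian for all $0 \neq f \in F$. Given a right ideal $I$ of $T$, choose a finitely generated right ideal $I_0 \subseteq I$ such that $I/I_0$ is $F$-torsion. Then $T/I_0 = X \otimes_{T_J} T$ for a finite set $J$ and a cyclic module $X$ over the noetherian ring $T_J$. The $F$-torsion submodule $X'$ of $X$ is finitely generated, so it is killed by some $0 \neq f \in F$. Since $T$ is a free left $T_J$-module, the $F$-torsion submodule of $T/I_0$ is $X' \otimes_{T_J} T$. This is a finitely generated $T/fT$-module which contains $I/I_0$. So $I$ is finitely generated. Left ideals are treated in the same way.
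\end{proof}

\begin{example}
\label{ex:R}
Let $k \subseteq E$ be a field extension. Suppose that $\theta \in E^{\times}$ has infinite order, and that $c_1, c_2, \ldots \in E^{\times}$ satisfy $E = k[\theta^{\pm 1}, c_1, c_2, \dots]$. With $u$ an indeterminate, put
\[
q_{ij} = \theta^i u - c_{j-i} \quad (i < j), \qquad F = E[u^{\pm 1}][\, q_{ij}^{-1} \mid i < j \,],
\]
and let $T$ be the corresponding quantum torus over the principal ideal domain $F$. The $E$-algebra automorphism $\sigma$ of $E(u)$ with $\sigma(u) = \theta u$ sends $q_{ij}$ to $q_{i+1,j+1}$. So it preserves $F$, and extends to $T$ by $\sigma(x_i) = x_{i+1}$. Let
\[
R = T[w^{\pm 1}; \sigma].
\]
This is a domain with $E$ in its centre, and it is noetherian if $T$ is.

The subgroup of $R^{\times}$ generated by $u$, $x_0$ and $w$ contains $\theta = wuw^{-1}u^{-1}$, all of the $x_i$, and all of the commutators $q_{ij}$. Its $k$-linear span contains $c_n = u - q_{0n}$ for all $n$, and hence contains $E$. So $R$ is generated as a $k$-algebra by $u^{\pm 1}$, $x_0^{\pm 1}$ and $w^{\pm 1}$.

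Finally, let $K \subseteq E$ be an infinitely generated field extension of $k$. Then $R_K$ is free over its central subring $K \otimes_k K$, which is not noetherian by V\'amos's theorem. So $R_K$ is neither right nor left noetherian.
\end{example}

\begin{theorem}
\label{thm:affine}
Let $k$ be a field.
\begin{enumerate}
\item Every affine right noetherian $k$-algebra is stably right noetherian if and only if $k$ is uncountable and is algebraically closed or real closed.
\item Every affine right noetherian $k$-algebra is $\PT$-stably right noetherian if and only if $k$ is uncountable.
\end{enumerate}
Whenever there is a counterexample, there is one which is a noetherian domain generated by three units and their inverses.
\end{theorem}

\begin{proof}
By the Artin-Schreier theorem, $k$ is algebraically closed or real closed if and only if $[\kb : k] < \infty$.

Suppose first that $k$ is finite or countably infinite. Let $K = k(y_1, y_2, \dots)$ be purely transcendental, let $E$ be its algebraic closure, and put $\theta = y_1$. Since $E$ is countable, we can take $c_1, c_2, \dots$ to be a set of coset representatives for $\langle \theta \rangle$ in $E^{\times}$. In Example~\ref{ex:R}, each element of $E^{\times}$ is then the root of exactly one $q_{ij}$. So $F = E(u)$, and the $q_{ij}$ are multiplicatively independent. By Proposition~\ref{prop:torus}, $R$ is noetherian, while $R_K$ is not.

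Suppose next that $k$ is uncountable and $[\kb : k] = \infty$. Choose $b_1, b_2, \ldots \in \kb$ such that $E = k[b_1, b_2, \dots]$ has infinite degree over $k$. Let $k_0$ be the prime field. As $k$ is uncountable, there are $\theta, z_1, z_2, \ldots \in k$ which are algebraically independent over $k_0(b_1, b_2, \dots)$. Put $c_n = b_n + z_n$. Then the $c_n$ generate $E$ as a $k$-algebra, and $\theta, c_1, c_2, \dots$ are algebraically independent over $k_0$.

We check the hypothesis of Corollary~\ref{cor:pid} for these data. Let $\mf{p}$ be a prime ideal of $F$, and let $a \neq 0$ be the image of $u$ in the fraction field of $F/\mf{p}$. If $a$ is algebraic over $k_0(\theta, c_1, c_2, \dots)$, choose $N$ such that it is algebraic over $k_0(\theta, c_1, \dots, c_N)$. Otherwise put $N = 0$. For $n > N$, the element $c_n$ is transcendental over the field $\Lambda$ generated by $\theta$, $a$ and the $c_m$ with $m \neq n$. The images $\theta^i a - c_n$ of the parameters $q_{i,i+n}$ are pairwise nonassociate primes of $\Lambda[c_n]$, and the images of all other parameters lie in $\Lambda^{\times}$. So the images are eventually independent. Thus $R$ is noetherian, while $R_E$ is not.

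It remains to prove the positive statements. Let $k$ be uncountable, and let $R$ now be any affine right noetherian $k$-algebra. If $[\kb : k] < \infty$, then $R_{\kb}$ is right noetherian. It is stably right noetherian by Theorem~\ref{thm:known}(2), and hence so is $R$.

For (2) we use a routine argument with fields of definition. Suppose that $R(X)$ has a strictly ascending chain of right ideals, which we may take to be finitely generated. The structure constants of $R$ in a countable basis, and the generators of these right ideals, involve only a countable subfield $k_1 \subseteq k$ and a countable subset $X_0 \subseteq X$. So $R = R_1 \otimes_{k_1} k$ for a $k_1$-algebra $R_1$ such that $R_1 \otimes_{k_1} k_1(X_0)$ is not right noetherian. But $k$ has infinite transcendence degree over $k_1$, so $k_1(X_0)$ embeds in $k$ over $k_1$. By faithful flatness $R$ is not right noetherian, a contradiction.
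\end{proof}

\begin{remark}
Like the algebra of Resco and Small, the algebras $R$ of Example~\ref{ex:R} are not finitely presented over $k$. Let $R'$ be the ring defined by the same formulas, but with $c_n$ replaced by $0$ for $n > n_0$. Putting a word in $u^{\pm 1}, x_0^{\pm 1}, w^{\pm 1}$ into normal form uses only finitely many $q_{ij}$. So any finite set of relations of $R$ holds in $R'$ once $n_0$ is large. A finite presentation would then give a homomorphism $R \to R'$ which sends the unit $c_n = u - q_{0n}$ to $0$ for $n > n_0$, and this is impossible.
\end{remark}

\end{document}
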